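\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\a{\mathfrak a}
\def\m{\mathfrak m}
\def\H{\mathrm H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Sally modules of rank one]{A short proof of the structure theorem for Sally modules of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goto, Nishida, and Ozeki determined the Sally module of an $\m$-primary ideal $I$ with $e_1(I)=e_0(I)-\ell_A(A/I)+1$ in a Cohen--Macaulay local ring $(A,\m)$. We give a short proof of their whole theorem. Its main step is the division of one element by one linear form. It uses no induction on the dimension, and $A$ need not contain a field.
\end{abstract}

\section{Introduction}

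The object of this note is a short, self-contained proof of the structure theorem for Sally modules of rank one.

Fix a Cohen--Macaulay local ring $(A,\m)$ of dimension $d>0$ with infinite residue field $k$, an $\m$-primary ideal $I$, and a minimal reduction $Q$ of $I$. The Hilbert coefficients $e_i=e_i(I)$ are defined by
$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$
With $t$ an indeterminate, we write
$$R=A[It],\qquad T=A[Qt],\qquad G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad B=T/\m T.$$
Thus $B$ is a polynomial ring in $d$ variables over $k$. The \emph{Sally module}, due to Vasconcelos \cite{V}, is the finitely generated graded $T$-module
$$S=IR/IT=\bigoplus_{n\ge1}I^{n+1}/Q^nI.$$

Northcott \cite{N} proved that $e_1\ge e_0-\ell_A(A/I)$. By Huneke \cite{H} and Ooishi \cite{O}, equality holds exactly when $I^2=QI$, that is, when $S=(0)$. The first result on the next value of $e_1$ was the following.

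\begin{thm}[Sally \cite{S}, Vasconcelos \cite{V}]\label{Sally}
Each of the conditions below implies the other two.
\begin{itemize}
\item[$(1)$] There is a graded isomorphism $S\cong B(-1)$.
\item[$(2)$] $e_1=e_0-\ell_A(A/I)+1$, and either $d=1$ or $e_2\ne0$.
\item[$(3)$] $\ell_A(I^2/QI)=1$ and $I^3=QI^2$.
\end{itemize}
\end{thm}

Goto, Nishida, and Ozeki removed the restriction on $e_2$. Theirs is the theorem we shall prove.

\begin{thm}[{\cite[Theorem 1.2]{GNO2}}]\label{Main}
Each of the conditions below implies the other two.
\begin{itemize}
\item[$(1)$] $e_1=e_0-\ell_A(A/I)+1$.
\item[$(2)$] $S$ is killed by $\m$ and has rank one over $B$.
\item[$(3)$] There is an isomorphism $S\cong(X_1,\dots,X_c)B$ of graded $T$-modules, where $0<c\le d$ and $X_1,\dots,X_c\in B_1$ are linearly independent over $k$.
\end{itemize}
Under these conditions we have $I^3=QI^2$ and $c=\ell_A(I^2/QI)$, and moreover:
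\begin{itemize}
\item[(i)] $\depth_TS=d-c+1$ and $\depth G\ge d-c$.
\item[(ii)] If $c\ge2$, then $\depth G=d-c$.
\item[(iii)] If $c<d$, then for every $n\ge0$
$$\ell_A(A/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}+\binom{n+d-c-1}{d-c-1}.$$
In particular $e_{c+1}=(-1)^{c+1}$, and the other $e_i$ with $2\le i\le d$ vanish.
\item[(iv)] If $c=d$, then for every $n\ge1$
$$\ell_A(A/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}.$$
In particular all $e_i$ with $2\le i\le d$ vanish.
\end{itemize}
\end{thm}

The difficulty lies in the equality $I^3=QI^2$, which for $d\le2$ follows from a bound of Rossi \cite{R}. The original proof first identifies $S$ with an ideal of $B$ by means of Narita's inequality $e_2\ge0$ (see \cite{GNO1}). It then proceeds by induction on $d$, using superficial elements, Sally's descent, and the Ratliff--Rush closure \cite{GNO2}.

The closest earlier work is Kumashiro's recent proof of Rossi's conjecture in equicharacteristic zero \cite{K}. For rings with a coefficient field, of any characteristic, it gives a new proof of $(1)\Rightarrow(3)$; see \cite[Corollary 5.1]{K}. The coefficient field allows him to lift $B$ to a subring $P$ of $T$ and to embed $S$ in a $P$-free submodule of $A[t]/IT$. A $P$-linear section of the quotient map then attaches an endomorphism of $S$ to each element of $I$, and the Cayley--Hamilton theorem is applied to it. That method reaches higher ranks, but the lift and the section are not available in mixed characteristic (see Section 5).

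We also work in $W=A[t]/IT$, and the chain of submodules in Lemma \ref{chain} refines the one in \cite[Definition 2.5 and Proposition 2.6]{K}. Our contribution is the proof of Theorem \ref{key}, which needs no lift, section, or endomorphism. If $I^3\ne QI^2$, it shows that a nonzero element of $S_1$ is divisible in $W$ by every power of a linear form, and this is absurd for reasons of degree. The idea of extracting a quotient from a relation in $S$ goes back to \cite{GNO1,GNO2}, where it serves to produce an element of the Ratliff--Rush closure. The same chain also yields all the preliminary facts we need, so no result on Sally modules is quoted in the proof of Theorem \ref{Main}.

Section 2 establishes these preliminary facts, and Section 3 proves Theorem \ref{Main}. The last two sections are not needed for the proof. Section 4 recovers Theorem \ref{Sally} and a theorem of Ozeki and Rossi, and Section 5 gives an example in mixed characteristic.

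Throughout, isomorphisms of graded modules preserve degrees, and depths are measured at the graded maximal ideal $M=\m T+T_+$. We write $\bar f$ for the image of $f\in T$ in $B$, and we put
$$\rho=e_1-e_0+\ell_A(A/I).$$
We use textbook facts on Hilbert functions, depth, and local cohomology freely \cite{BH}. In particular, since $Q$ is a reduction of $I$ generated by a regular sequence, $e_0=\ell_A(A/Q)$ and $T/QT$ is a polynomial ring in $d$ variables over $A/Q$.

\section{Auxiliary results}

We regard $S$ as a submodule of the graded $T$-module
$$W=A[t]/IT=\bigoplus_{n\ge0}A/Q^nI,$$
and denote by $[v]$ the class of $v\in A[t]$ in $W$.

\begin{lem}\label{chain}
$W$ is the union of a chain $(0)=W^{(0)}\subset W^{(1)}\subset\cdots$ of graded $T$-submodules in which every factor is isomorphic to $B(-j)$ for some $j\ge0$.
\end{lem}

\begin{proof}
Put $E^{(j)}=T+Tt+\dots+Tt^j$ for $j\ge0$. Its component of degree $n$ is $At^n$ if $0\le n\le j$, and $Q^{n-j}t^n$ if $n\ge j$. Hence the chain $IT\subset E^{(0)}\subset E^{(1)}\subset\cdots$ exhausts $A[t]$, and its factors are
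$$T/IT\qquad\text{and}\qquad E^{(j)}/E^{(j-1)}\cong(T/QT)(-j)\quad(j\ge1).$$
As $T/IT$ and $T/QT$ are polynomial rings over $A/I$ and $A/Q$, composition series of $A/I$ and $A/Q$ refine these factors into copies of $B$ and $B(-j)$.
\end{proof}

\begin{lem}\label{divide}
Let $f\in T_1$ and $g\in T$ satisfy $\bar f\ne0$ and $\bar g\notin\bar fB$. Then $f$ is a nonzerodivisor on $W$, and $g$ is a nonzerodivisor on $W/fW$.
\end{lem}

\begin{proof}
Both assertions hold with $B(-j)$ in place of $W$, because $B$ and $B/\bar fB$ are domains. By the snake lemma they pass to extensions, hence to every $W^{(i)}$. Finally, any equation $fw=0$ or $gw=fw'$ in $W$ takes place in some $W^{(i)}$.
\end{proof}

The first two assertions of the next proposition are well known \cite{V,GNO1}. For the third, compare \cite[Theorem 2.4]{GNO1} and \cite[Proposition 2.8]{K}.

\begin{prop}\label{length}
The module $S$ has the following properties.
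\begin{itemize}
\item[$(1)$] For every $n\ge0$,
$$\ell_A(A/I^{n+1})=e_0\binom{n+d}{d}-(e_1-\rho)\binom{n+d-1}{d-1}-\ell_A(S_n).$$
\item[$(2)$] If $\m S=(0)$, then $\rank_BS=\rho$.
\item[$(3)$] $S$ has a filtration with exactly $\rho$ factors, each isomorphic to a nonzero graded ideal of $B$.
\end{itemize}
\end{prop}

\begin{proof}
(1) We have $\ell_A(A/I^{n+1})=\ell_A(W_n)-\ell_A(S_n)$ and
$$\ell_A(W_n)=\ell_A(A/Q^n)+\ell_A(Q^n/Q^nI)=e_0\binom{n+d-1}{d}+\ell_A(A/I)\binom{n+d-1}{d-1}.$$
Now use Pascal's rule and $e_1-\rho=e_0-\ell_A(A/I)$.

(2) By (1), the ratio $\ell_A(S_n)/\dim_kB_n$ tends to $\rho$ as $n\to\infty$. For a finitely generated graded $B$-module, the limit of this ratio is the rank.

(3) Being finitely generated, $S$ lies in some $W^{(m)}$. Each factor of the filtration $\{S\cap W^{(i)}\}_{0\le i\le m}$ embeds in some $B(-j)$, and $B(-j)$ embeds in $B$ through multiplication by a nonzero form of degree $j$. So each nonzero factor is isomorphic to a graded ideal of $B$ and contributes $1$ to the above limit. There are therefore $\rho$ such factors.
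\end{proof}

The last lemma is part of \cite[Proposition 2.2]{GNO1}, and is needed only for assertions (i) and (ii). We prove it with the module $L$ and the exact sequence used by Puthenpurakal \cite{P}.

\begin{lem}\label{depth}
Let $S\ne(0)$ and $\sigma=\depth_TS$. Then $\depth G\ge\sigma-1$, with equality if $\sigma<d$.
\end{lem}

\begin{proof}
Put $L=W/S=\bigoplus_{n\ge0}A/I^{n+1}$. Since local cohomology commutes with direct limits, Lemma \ref{chain} gives $\H^i_M(W)=(0)$ for $i<d$. Hence $\sigma\ge1$, and $\H^i_M(L)\cong\H^{i+1}_M(S)$ for $i\le d-2$. Also $\sigma\le d$ by Proposition \ref{length} (3). It follows that $\H^i_M(L)=(0)$ for $i<\sigma-1$, and that $\H^{\sigma-1}_M(L)\ne(0)$ if $\sigma<d$.

The natural maps $A/I^{n+1}\to A/I^n$ form an exact sequence of $T$-modules
$$0\to G\to L\overset{\theta}{\longrightarrow}L(-1)\to0.$$
Thus $\H^i_M(G)=(0)$ for $i<\sigma-1$, and $\H^{\sigma-1}_M(G)$ is the kernel of $\theta$ on $\H^{\sigma-1}_M(L)$. Every element of $L$ is killed by a power of $\theta$, so the same holds for its \v Cech complex and for $\H^{\sigma-1}_M(L)$. The kernel is therefore nonzero if $\sigma<d$.
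\end{proof}

\section{Proof of Theorem \ref{Main}}

The implication $(3)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(1)$ is Proposition \ref{length} (2). Assume (1), that is, $\rho=1$. By Proposition \ref{length} (3) there is an isomorphism
$$\varphi:S\to\a$$
onto a nonzero graded ideal $\a$ of $B$.

Suppose for the moment that $I^3=QI^2$. Then $I^{n+1}=Q^{n-1}I^2$ for $n\ge1$, so $S=TS_1$. Hence $\a$ is generated by a basis $X_1,\dots,X_c$ of $\a_1\cong I^2/QI$. This gives (3), and necessarily $c=\ell_A(I^2/QI)$. The Koszul complex shows that $\a$ has projective dimension $c-1$ over $B$, so $\depth_TS=d-c+1$. Assertions (i) and (ii) now follow from Lemma \ref{depth}. Next, substituting $\ell_A(S_n)=\binom{n+d-1}{d-1}-\dim_k(B/\a)_n$ in Proposition \ref{length} (1), we obtain
$$\ell_A(A/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}+\dim_k(B/\a)_n\qquad(n\ge0).$$
Since $B/\a$ is a polynomial ring in $d-c$ variables, this gives (iii) and (iv).

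It remains to prove the following.

\begin{thm}\label{key}
If $\rho=1$, then $I^3=QI^2$.
\end{thm}

\begin{proof}
Suppose that $xz\notin QI^2$ for some $x\in I$ and $z\in I^2$. Then $z\notin QI$, so $s=[zt]$ is a nonzero element of $S_1$. Choose $f\in T_1$ with $\bar f=\varphi(s)\ne0$. Since $W$ vanishes in negative degrees, there is a largest integer $n\ge0$ with $s\in f^nW$. Write $s=f^n[v]$ with $v\in A[t]$ homogeneous of degree $1-n$, so that $zt-f^nv\in QIt$. Adding an element of $QI$ to $z$ changes neither $s$ nor the conditions $z\in I^2$ and $xz\notin QI^2$. We may therefore assume that
$$zt=f^nv.$$

Now put $u=[xzt^2]\in S_2$ and choose $g\in T_2$ with $\bar g=\varphi(u)$. Then $\bar g\notin\bar fB$, for otherwise $u\in T_1s$ and hence $xz\in Qz+Q^2I\subseteq QI^2$. On the other hand $fu=gs$, because $\varphi$ sends both sides to $\bar f\bar g$. In $W$ this equality reads
$$f^{n+1}[xtv]=f^ng[v].$$
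By Lemma \ref{divide} we can cancel $f^n$ and then conclude that $[v]\in fW$. Thus $s\in f^{n+1}W$, contrary to the choice of $n$.
\end{proof}

The proof of Theorem \ref{Main} is now complete.

\section{Consequences}

Proposition \ref{length} (3) contains the results of Northcott, Huneke, and Ooishi: $\rho\ge0$, with equality exactly when $S=(0)$. Theorem \ref{Sally} also follows quickly.

\begin{proof}[Proof of Theorem \ref{Sally}]
Condition (1) is the case $c=1$ of Theorem \ref{Main} (3). So it implies (3), and it is equivalent to (2) by Theorem \ref{Main} (iii) and (iv). If (3) holds, then $S$ is a nonzero cyclic $B$-module, whence $1\le\rho=\rank_BS\le1$. Theorem \ref{Main} then applies with $c=1$.
\end{proof}

The same division argument proves the main implication of the structure theorem of Ozeki and Rossi, whose original proof is also an induction on $d$.

\begin{thm}[\cite{OR}]
Let $I$ be integrally closed with $\rho=\ell_A(I^2/QI)+1$. Then $I^4=QI^3$, and $C=S/TS_1$ is isomorphic to $\a(-1)$ for an ideal $\a$ of $B$ generated by $\ell_A(I^3/QI^2)>0$ linearly independent linear forms.
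\end{thm}

\begin{proof}
We use a theorem of Itoh \cite[Theorem 1]{It}: if $Q$ is generated by a regular sequence in a Noetherian ring, then $Q^n\cap(Q^{n+1})^*=Q^nQ^*$ for all $n\ge1$, where $*$ denotes integral closure. Here $Q^*=I$, so $T\cap IR=IT$. Put
$$N=IT+I^2tT,\qquad W'=A[t]/N,\qquad W''=A[t]/(T+N).$$
Then there is an exact sequence $0\to T/IT\to W'\to W''\to0$, and the submodule $C=IR/N$ of $W'$ maps injectively to $W''$.

With $E^{(1)}$ as in Lemma \ref{chain}, we have $E^{(1)}/(T+N)\cong(T/(Q+I^2)T)(-1)$. Hence $W''$ has a chain as in that lemma with all $j\ge1$. So $W'$ has a chain with all $j\ge0$, and Lemma \ref{divide} holds for $W'$. Moreover
$$TS_1\cong(T+N)/T\cong\bigl((Q+I^2)T/QT\bigr)(-1)\quad\text{and}\quad(Q+I^2)/Q\cong I^2/QI.$$
Therefore $\ell_A(C_n)/\dim_kB_n$ tends to $\rho-\ell_A(I^2/QI)=1$. The proof of Proposition \ref{length} (3), carried out in $W''$, gives $C\cong\a(-1)$ for a nonzero graded ideal $\a$.

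Suppose that $xz\notin QI^3$ with $x\in I$ and $z\in I^3$, and take classes in $W'$. Then $s=[zt^2]$ corresponds to a nonzero linear form $\bar f\in\a$. Let $n$ be largest with $s\in f^nW'$. After changing $z$ modulo $QI^2$, we have $zt^2=f^nv$ with $v\in A[t]$. The class $u=[xzt^3]$ corresponds to a quadratic form $\bar g$, and $\bar g\notin\bar fB$ because $xz\notin Qz+Q^2I^2$. As before, $fu=gs$ forces $s\in f^{n+1}W'$, a contradiction. Thus $I^4=QI^3$, so $C=TC_2$ and $\a$ is generated by $\a_1\cong I^3/QI^2$.
\end{proof}

\section{An example}

We transfer an example of \cite{GNO1} to mixed characteristic. Let $p$ be a prime number, and let $V$ be a discrete valuation ring of characteristic zero with maximal ideal $pV$ and infinite residue field. Put
$$A=V[[y]],\qquad Q=(p^4,y^4),\qquad I=Q+(p^3y,py^3),\qquad h=p^2y^2.$$
Then $\m^4=I+(h)$ and $\ell_A(\m^4/I)=1$, while $I^{n+1}=\m^{4n+4}=Q^n\m^4$ for all $n\ge1$. Hence $e_0=16$, $e_1=6$, and $\ell_A(A/I)=11$, so $\rho=1$. Inside $W$ we have
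$$T[h]=\m^4T/IT\cong B\qquad\text{and}\qquad S=T_+[h]\cong B_+.$$
Every nonzero element of $S_1$ is thus divisible by a linear form in $W$, although it is not so in $S$. This is why the division in Theorem \ref{key} is performed in $W$. Note also that $1\in W_0=A/I$ has additive order $p^4$. So $W$ is not a module over any ring containing a field, and the chain of Lemma \ref{chain} cannot be split as it is in \cite{K}.

\end{document}
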